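\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the unicycle construction\\ of the Brownian sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mourichoux proved that the Brownian sphere, biased by the distance between two marked points, is a quotient of a continuum random labelled unicycle. His proof rests on the scaling limit of quadrilaterals with geodesic sides and on a gluing theorem. We give a short proof that needs neither. We code a single quadrangulation by its unicycle and by the two labelled trees seen from the marked points. Each face of the unicycle has the same leftmost geodesics as the corresponding tree. This identifies the metric inside the two delayed Vorono\"i cells, and a monotonicity argument takes care of their common boundary.
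\end{abstract}

\tableofcontents

\section{Introduction}

The Brownian sphere is the random compact metric measure space that describes large uniform quadrangulations \cite{LG13,Mie13}. It is usually defined as a quotient of the continuum random tree equipped with Brownian labels. This definition imitates the Cori--Vauquelin--Schaeffer (CVS) bijection \cite{CV81,Sch98}, which codes a quadrangulation with one marked vertex by a labelled tree. Miermont \cite{Mie09} extended the bijection to several marked vertices. For two vertices and an integer parameter called the delay, the tree is replaced by a labelled unicycle, that is, a planar map with two faces. Mourichoux \cite[Theorem 3.8]{Mou25} showed that this extension has a continuous version too: the quotient of the continuum random labelled unicycle is the Brownian sphere biased by the distance between two uniform points, with a uniform delay.

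Our aim is to give a simpler proof of this result, which we restate as Theorem \ref{main}, with its measure, marked points and delay. The original proof cuts the quadrangulation open into a quadrilateral with geodesic sides. It then applies two theorems of Bettinelli and Miermont, namely the scaling limit of such quadrilaterals and the continuity of gluing along geodesics \cite[Chapters 5 and 3]{BM26}. The first of these carries most of the difficulty, and is itself deduced from the case of the sphere by way of the Brownian plane. We use neither theorem, and we never cut the map.

Instead, we code the same quadrangulation three times: by its unicycle, and by the CVS tree of each marked vertex. A face of the unicycle and the corresponding tree define the same leftmost geodesics (Proposition \ref{same}). In the limit we have to compare the metric $D$ of the sphere with the metric $\hD$ built from the unicycle. The bound $D\le \hD$ is routine, and the converse comes from three observations.
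\begin{itemize}
\item The set of points of the unicycle quotient lying over a given point of the sphere is connected and finite. It is therefore a single point.
\item Inside each delayed Vorono\"i cell, $D$ and $\hD$ are locally given by the same formula.
\item The difference between the distances to the two marked points is monotone along a geodesic to one of them. Since the delay has a density, a typical such geodesic meets the boundary of the cells at most once.
\end{itemize}
Apart from the bijections, we quote only facts about the ordinary Brownian sphere and its approximation by quadrangulations, and the invariance principle for labelled forests. None of them concerns the metric of a unicycle, and no result of \cite{Mou25} is used.

Let us indicate what we owe to earlier work. The theorem and the decomposition of a unicycle into a bridge and a forest are those of \cite{Mou25}, which contains the only other proof we know. The description of the bijection by leftmost geodesics is due to Miermont \cite{Mie09}, who also used a varying delay to study geodesics. The plan of proving $D\le\hD$, then equality of the zero sets, then equality along geodesics, is the one followed for the sphere itself \cite{LG07,LG13,Mie13}. Two bijective codings of one map were compared, for another purpose, in \cite{BJM14}. Reducing to geodesics that cross an interface finitely often is also a step in the construction of Brownian disks \cite{BM17}. Recently, Sun \cite{Sun26} used Miermont's bijection with zero delays to study the volumes of Vorono\"i cells; his results concern these volumes rather than the metric coded by the labelled map.

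Section \ref{discrete} contains the discrete arguments. In Section \ref{continuous}, we define the two random spaces, state the theorem and prove it. Section \ref{remarks} gathers two remarks.

\section{Combinatorial tools}\label{discrete}

We first recall the two bijections. We then compare them, and describe a uniform unicycle.

\subsection{The CVS and Miermont bijections}

A \emph{labelled map} is a planar map with numbered faces, together with an integer-valued function $\ell$ on its vertices that varies by at most $1$ along each edge. The function $\ell$ is considered up to an additive constant. We only need maps with one face $f_1$ (\emph{trees}) or two faces $f_1,f_2$ (\emph{unicycles}). A \emph{delayed quadrangulation} is a tuple $(\q,v_1,v_2,\delta)$, where $\q$ is a rooted planar quadrangulation with graph distance $d$, the $v_i$ are vertices, and $\delta$ is an integer with $|\delta|<d(v_1,v_2)$ and $\delta\equiv d(v_1,v_2)\pmod 2$.

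Given a labelled map, put in each face $f_i$ a new vertex $v_i$ with label $\min_{f_i}\ell-1$. Follow the boundary of $f_i$, keeping the face on the left. The \emph{successor} of a corner $c$ is the first corner after $c$ with label $\ell(c)-1$, or $v_i$ if there is none. Draw non-crossing arcs from all corners to their successors, and erase the original edges.

\begin{theorem}[{\cite{CV81,Sch98}, \cite[Theorem 4 and Corollary 1]{Mie09}}]\label{bij}
Root the resulting map $\q$ at the arc drawn from the root corner, with an orientation given by a sign. This defines a bijection from signed rooted labelled trees with $n$ edges to pointed rooted quadrangulations $(\q,v_1)$ with $n$ faces. It also defines a bijection from signed rooted labelled unicycles with $n$ edges to delayed quadrangulations with $n$ faces, where $\delta=\ell(v_2)-\ell(v_1)$. In both cases, for every vertex $v$,
\begin{equation}\label{labels}
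\ell(v)=\min_i\big(\ell(v_i)+d(v,v_i)\big).
\end{equation}
\end{theorem}

We identify each edge $e$ of $\q$ with the corner from which it is drawn, and orient it towards its lower label. If its head $w$ is not one of the $v_i$, its successor is again an edge, denoted by $e^+$. Since arcs do not cross, the arc leaving a corner lies on one fixed side of all the arcs entering that corner. Hence the following \emph{leftmost rule} holds \cite[Section 2]{Mie09}: $e^+$ is the first outgoing edge met when turning around $w$ from $e$. The direction of rotation is the same for all labelled maps.

For two corners $c,c'$ of one face, let $m(c,c')$ be the larger of the two minima of $\ell$ on the two closed boundary arcs between $c$ and $c'$, and put
\[d^\circ(c,c')=\ell(c)+\ell(c')-2m(c,c').\]

\begin{lemma}\label{tree}
Let $G$ be the tree with root $v_i$ whose other nodes are the corners of $f_i$, each corner being a child of its successor. Then $d^\circ\le d_G\le d^\circ+2$ on these corners. In particular, the vertices of $c$ and $c'$ are at distance at most $d^\circ(c,c')+2$ in $\q$.
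\end{lemma}

\begin{proof}
Labels vary by at most $1$ along the boundary. So the ancestor of $c$ with label $h<\ell(c)$ is the first corner after $c$ with label $h$, or $v_i$ if there is none. It follows that $c$ and $c'$ have the same ancestor with label $m(c,c')-1$. Conversely, if they have a common ancestor with label $h$, then $\ell\ge h$ on one of the arcs between them, so $h\le m(c,c')$. Their closest common ancestor thus has label $m(c,c')$ or $m(c,c')-1$.
\end{proof}

\subsection{Link between the unicycle and the two trees}

Fix a delayed quadrangulation. Let $\bu$ be its unicycle, with labels $\ell$, and let $\bt_i$ be the labelled tree that codes $(\q,v_i)$. Each edge of $\q$ is at once a corner of $\bu$, of $\bt_1$ and of $\bt_2$. Let $E^i$ be the set of edges drawn in the face $f_i$ of $\bu$.

\begin{proposition}[The codings agree on each face]\label{same}
If $e,e'\in E^i$, then $|d^\circ_{\bu}(e,e')-d^\circ_{\bt_i}(e,e')|\le2$. Moreover, $d(w,v_1)-d(w,v_2)$ is at most $\delta$ if $w$ is an endpoint of an edge of $E^1$, and at least $\delta$ if $w$ is an endpoint of an edge of $E^2$.
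\end{proposition}

\begin{proof}
Let $e\in E^i$. Its iterated successors in $\bu$ form a path to $v_i$ along which $\ell$ decreases by $1$ at each step. By \eqref{labels}, every vertex $w$ of this path satisfies $\ell(w)=\ell(v_i)+d(w,v_i)$. This gives the second assertion. It also shows that the edges of the path have the same orientation in $\bu$ and in $\bt_i$.

Suppose that the head $w$ of $e$ is not $v_i$. If $ww'$ is outgoing for $\bt_i$, then $d(w',v_i)=d(w,v_i)-1$, so $\ell(w')\le\ell(w)-1$ by \eqref{labels}, and $ww'$ is outgoing for $\bu$. Now the first edge that is outgoing for $\bu$ is $e^+$, which is outgoing for $\bt_i$ as well. By the leftmost rule, $e^+$ is therefore also the successor of $e$ in $\bt_i$. So the tree $G$ of the face $f_i$ is a subtree of the tree $G$ of $\bt_i$, and Lemma \ref{tree} gives the first assertion.
\end{proof}

\subsection{Study of uniform unicycles}\label{unicycles}

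Let $\bu$ have $n$ edges and a cycle of length $k$, oriented so that $f_1$ is on its left. Mark a vertex $\rho$ of the cycle and normalize the labels by $\ell(\rho)=0$. Explore the boundary of each face once, starting from $\rho$ and moving in the direction of the cycle, visiting each grafted tree before taking the next edge of the cycle. Let $a_i$ be the degree of $f_i$, so that $a_1+a_2=2n$. Write $u(-j)$ for the vertex reached after $j\le a_1$ steps in $f_1$, and $u(j)$ for the vertex reached after $j\le a_2$ steps in $f_2$. The corners of $\bu$ are then indexed by the non-zero integers of $[-a_1,a_2]$. Let $C(j)$ be the distance in $\bu$ from $u(j)$ to the cycle, minus the number of cycle edges traversed between times $0$ and $j$.

For a function $f$ on an interval, put
\[d_f(s,t)=f(s)+f(t)-2\min_{[s\wedge t,\,s\vee t]}f.\]
The function $C+k$ is the contour function of the tree obtained by opening the cycle at $\rho$. Therefore
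\begin{equation}\label{vertex}
\begin{gathered}
u(j)=u(j')\text{ if and only if either } d_C(j,j')=0,\\
\text{or, up to exchanging $j$ and $j'$, } j\in\{-a_1,a_2\}\text{ and }d_C(0,j')=0.
\end{gathered}
\end{equation}

The unrooted pair $(\bu,\rho)$ is equivalent to the following data. The labels on the cycle form a \emph{bridge}: a path of length $k$ from $0$ to $0$ with steps in $\{-1,0,1\}$. The trees grafted in $f_2$ and then in $f_1$, read in the order of the explorations and with their root labels shifted to $0$, form a \emph{labelled forest} with $2k$ trees and $n-k$ edges.

From now on, $(Q_n,v_1,v_2,\delta_n)$ is a uniform delayed quadrangulation with $n$ faces. We choose $\rho$ uniformly on the cycle of its unicycle, and denote the length of this cycle by $k_n$.

\begin{lemma}\label{length}
Given $k_n$, the bridge and the forest are independent and uniform. Moreover, $k_n/\sqrt{2n}$ converges in distribution to a variable with density proportional to $x^{-1/2}e^{-2x^2}$ on $(0,\infty)$.
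\end{lemma}

\begin{proof}
A pair $(\bu,\rho)$ has no symmetry, hence has $2n$ rootings, so its probability is proportional to $1/k$. This proves the first claim. There are $3^kb_k$ bridges, where $b_k\sim ck^{-1/2}$ by the local limit theorem. By the cycle lemma, there are $3^{n-k}\frac kn\binom{2n}{n-k}$ labelled forests. Thus $\P(k_n=k)$ is proportional to
\[b_k\,\binom{2n}{n-k}\Big/\binom{2n}{n}=b_k\prod_{j=1}^k\Big(1-\frac{2j-1}{n+j}\Big),\qquad 1\le k\le n.\]
The product is at most $e^{-k^2/2n}$, and it tends to $e^{-2x^2}$ when $k\sim x\sqrt{2n}$. We conclude by dominated convergence.
\end{proof}

\section{The biased Brownian sphere}\label{continuous}

In this section we define the two spaces, take the limit of each coding, and show that the limits describe the same space.

\subsection{The two constructions}

If a continuous function $g$ takes the same value at both ends of an interval, we view the interval as a circle and set
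\[d^\circ_g(s,t)=g(s)+g(t)-2m_g(s,t),\]
where $m_g(s,t)$ is the larger of the minima of $g$ on the two arcs between $s$ and $t$. The \emph{snake driven by} $f$ is the continuous centered Gaussian process $Z$ with $Z_0=0$ and $\E[(Z_s-Z_t)^2]=d_f(s,t)$.

\paragraph{The sphere.}
Let $\e$ be a normalized Brownian excursion and $Z$ the snake driven by $\e$. For $s,t\in[0,1]$, set
\begin{equation}\label{chain}
D(s,t)=\inf\sum_{j=1}^N d^\circ_Z(s_j,t_j),
\end{equation}
the infimum being over all finite \emph{chains} with $s_1=s$, $t_N=t$ and $d_\e(t_j,s_{j+1})=0$ for $j<N$. The Brownian sphere is $\cS=[0,1]/\{D=0\}$, with the metric $D$ and the image $\mu$ of Lebesgue measure. Let $s_*$ be a time at which $Z$ is minimal. Almost surely:
\begin{enumerate}
\item[(S1)] $D\le d_Z^\circ$, and \eqref{chain} remains true if we only require $D(t_j,s_{j+1})=0$;
\item[(S2)] $D(s_*,t)=Z_t-Z_{s_*}$ for every $t$;
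\item[(S3)] every equivalence class of $\{D=0\}$ is finite.
\end{enumerate}
The first two properties follow from the definition, using $D(s,t)\ge|Z_s-Z_t|$. The third holds because $D(s,t)=0$ forces $d_\e(s,t)=0$ or $d^\circ_Z(s,t)=0$, and because neither $\e$ nor $Z$ has two local minima at the same level; see \cite[Theorem 3.4]{LG07} and \cite[Lemmas 3.1 and 3.2]{LGP08}.

Let $V$ be an independent uniform variable in $[0,1]$, and let $x_1,x_2\in\cS$ be the classes of $s_*$ and $V$. By invariance under rerooting \cite[Theorem 8.1]{LG10}, the marked space has the same law as if $x_1,x_2$ were sampled independently from $\mu$. The \emph{biased law} of $(Z,D,V,\Delta)$ is defined by
\[\E_b\big[F(Z,D,V,\Delta)\big]=\frac{1}{2\E[D(s_*,V)]}\,\E\bigg[\int_{-D(s_*,V)}^{D(s_*,V)}F(Z,D,V,r)\,dr\bigg].\]
Under this law, $(\cS,D,\mu,x_1,x_2,\Delta)$ is the \emph{biased Brownian sphere}. Properties (S1)--(S3) still hold, by absolute continuity.

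\paragraph{The unicycle.}
Let $(\cL,\cA)$ have density
\begin{equation}\label{density}
\frac{1}{2^{1/4}\Gamma(1/4)\sqrt\pi}\,\frac{x^{1/2}}{(y(1-y))^{3/2}}\exp\Big(-\frac{x^2}{2y(1-y)}\Big),\qquad x>0,\ 0<y<1.
\end{equation}
Put $I_1=[\cA-1,0]$, $I_2=[0,\cA]$ and $I=I_1\cup I_2$. Given $(\cL,\cA)$, let $(X_{-t})_{0\le t\le 1-\cA}$ and $(X_t)_{0\le t\le\cA}$ be independent Brownian first-passage bridges from $0$ to $-\cL$. Let $\underline X_t$ be the minimum of $X$ between $0$ and $t$. Given these variables, let $Y$ be the snake driven by $X-\underline X$, let $\zeta$ be an independent Brownian bridge from $0$ to $0$ of duration $\cL$, and set
\[W_t=Y_t+\zeta_{-\underline X_t},\qquad t\in I.\]
The restriction $W^i$ of $W$ to $I_i$ vanishes at both ends of $I_i$. For $s,t\in I$, define
\[\hD(s,t)=\inf\sum_{j=1}^N d^\circ_{W^{i_j}}(s_j,t_j),\]
the infimum being over all finite chains with $s_1=s$, $t_N=t$, $s_j,t_j\in I_{i_j}$, and $d_X(t_j,s_{j+1})=0$ for $j<N$. This is a continuous pseudo-metric. Let $\widehat\cS=I/\{\hD=0\}$, with the image $\widehat\mu$ of Lebesgue measure. Let $\widehat x_i$ be the class of the times at which $W^i$ is minimal, and put $\widehat\Delta=\min W^2-\min W^1$.

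This is the space $\cS_b^{(1)}$ of \cite[Section 3.3]{Mou25}. We have written its definition in the form used in the proof there: the first-passage bridges end at $-\cL$, and each $I_i$ is treated as a circle, as in \cite[Section 4.3]{Mou25}.

Throughout, we set $\eps_n=(9/8n)^{1/4}$, and $\mu_n$ denotes the counting measure on the vertices of $Q_n$.

\begin{theorem}\label{main}
The tuple $(\widehat\cS,\hD,\widehat\mu,\widehat x_1,\widehat x_2,\widehat\Delta)$ has the law of the biased Brownian sphere. It is also the limit in distribution of $(Q_n,\eps_nd,\mu_n/n,v_1,v_2,\eps_n\delta_n)$, for the product of the two-pointed Gromov--Hausdorff--Prokhorov topology and the usual topology of $\mathbb R$.
\end{theorem}

\subsection{The scaling limits of the codings}

Discrete processes are interpolated linearly, and converge for the uniform topology. A process defined on a subinterval of $[-1,1]$ is extended by constants outside it.

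For a pointed quadrangulation with $n$ faces, let $w(0),\dots,w(2n)$ be the contour sequence of its CVS tree, with root label $0$, and put
\[Z_n\big(\tfrac j{2n}\big)=\eps_n\ell(w(j)),\qquad D_n\big(\tfrac j{2n},\tfrac{j'}{2n}\big)=\eps_nd(w(j),w(j')).\]
We use the following published results.
\begin{enumerate}
\item[(A)] For a uniform pointed rooted quadrangulation, $(Z_n,D_n)$ converges in distribution to $(Z,D)$; see \cite{LG13} or \cite[Section 2.1 and Theorem 3]{Mie13}. The diameter multiplied by $\eps_n$ is bounded in $L^2$ \cite[Corollary 3]{CS04}.
\item[(B)] Suppose that $k\sim x\sqrt{2n}$ with $x>0$. A uniform bridge of length $k$, with time divided by $\sqrt{2n}$ and labels multiplied by $\eps_n$, converges in distribution to a Brownian bridge of duration $x$. Take a uniform labelled forest with $2k$ trees and $n-k$ edges, whose contour goes from $0$ to $-2k$ in $2n$ steps. Divide time by $2n$ and heights by $\sqrt{2n}$, and multiply labels by $\eps_n$. Then its contour and label processes converge jointly in distribution to a first-passage bridge $F$ from $0$ to $-2x$ of duration $1$, and the snake driven by $F-\underline F$. See \cite[Section 5]{Bet10}.
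\end{enumerate}

Let $(Z^i_n,D^i_n)$ be the processes of $(Q_n,v_i)$. By symmetry, their law does not depend on $i$. Let $w$ now refer to the tree $\bt_1$.

\begin{proposition}[Limit of the trees]\label{limtree}
One can choose times $V_n$ with $d(w(2nV_n),v_2)\le3$ such that $(Z_n^1,D_n^1,V_n,\eps_n\delta_n)$ converges in distribution to $(Z,D,V,\Delta)$ under the biased law. Moreover, $(Q_n,\eps_nd,\mu_n/n,v_1,v_2,\eps_n\delta_n)$ converges in distribution to the biased Brownian sphere.
\end{proposition}

\begin{proof}
For $1\le j\le 2n$, let $w'(j)$ be whichever of $w(j-1),w(j)$ is farther from the root of the tree. Then $d(w'(j),w(j))\le3$ by Lemma \ref{tree}. Every vertex of the quadrangulation, except $v_1$ and the root of the tree, equals $w'(j)$ for exactly two values of $j$. Choose $2nV_n$ uniformly among the two values that give $v_2$. In the two exceptional cases, choose any contour time that satisfies the required bound.

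Suppose first that the quadrangulation is uniform and that $v_1,v_2$ are independent uniform vertices. Given the tree, $2nV_n$ is then within total variation distance $2/(n+2)$ of a uniform element of $\{1,\dots,2n\}$. By (A), \eqref{labels} and (S2),
\[(Z_n^1,D_n^1,V_n,\eps_nd(v_1,v_2))\longrightarrow (Z,D,V,D(s_*,V))\]
in distribution, under the unbiased law. Two vertices at distance $r$ admit $(r-1)_+$ delays, evenly spaced in $(-r,r)$. Passing to uniform delayed quadrangulations thus amounts to weighting by $\eps_n(d(v_1,v_2)-1)_+$, normalizing, and choosing one of these delays uniformly. The weights are uniformly integrable by (A), which proves the first claim.

For the second, assume by Skorokhod's theorem that the convergence is almost sure. Match the class of $t\in(0,1]$ in $\cS$ with $w'(\lceil2nt\rceil)$, match $x_i$ with $v_i$, and match the class of $0$ with the root of the tree. This correspondence has vanishing distortion, and it couples $\mu$ with $\mu_n/n$ up to a mass $2/n$.
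\end{proof}

With the notation of Section \ref{unicycles}, put $X_n(\frac j{2n})=C(j)/\sqrt{2n}$ and $W_n(\frac j{2n})=\eps_n\ell(u(j))$.

\begin{proposition}[Limit of the unicycle]\label{limuni}
The triple $(a_2/2n,X_n,W_n)$ converges in distribution to $(\cA,X,W)$.
\end{proposition}

\begin{proof}
Apply (B) conditionally on $k_n$, using Lemma \ref{length}, and call $x$ the limit of $k_n/\sqrt{2n}$. The two halves of $C$ are obtained by splitting the contour of the forest when it first hits $-k_n$. The label $\ell(u(j))$ is the label in the forest plus the value of the bridge at $-\underline C(j)$. These operations pass to the limit, because $F$ almost surely goes below $-x$ immediately after first hitting it.

Let $q_x(y)=x(2\pi y^3)^{-1/2}e^{-x^2/2y}$ be the density of the hitting time of $-x$ by Brownian motion. By the strong Markov property, the hitting time of $-x$ by $F$ has density $q_x(y)q_x(1-y)/q_{2x}(1)$. Given this time, the two pieces of $F$ are independent first-passage bridges. Finally,
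\[x^{-1/2}e^{-2x^2}\,\frac{q_x(y)q_x(1-y)}{q_{2x}(1)}\]
is proportional to \eqref{density}.
\end{proof}

\subsection{Identification of the two spaces}

By Proposition \ref{limtree}, it remains to prove the first assertion of Theorem \ref{main}.

The variables of Propositions \ref{limtree} and \ref{limuni}, together with $(Z_n^2,D_n^2)$, are jointly tight. By Skorokhod's theorem, we may assume that they converge almost surely along a subsequence. For each $n$ they take finitely many values, so we may still regard them as the codings of one delayed quadrangulation $Q_n$. Denote the limits by
\[(\cA,X,W),\qquad (Z^1,D^1,V,\Delta),\qquad (Z^2,D^2).\]
Both pairs $(Z^i,D^i)$ satisfy (S1)--(S3), and $\Delta=\widehat\Delta$ since $\delta_n=\min_{f_2}\ell-\min_{f_1}\ell$. Let $\cS$ be the biased sphere coded by $(Z^1,D^1,V,\Delta)$. We will show that almost surely there is an isometry from $\widehat\cS$ to $\cS$ that preserves the measures and the marked points.

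\paragraph{A common parameter space.}
Fix a realization. To each edge $e$ of $Q_n$ associate the point
\[\tau_n(e)\in[-1,1]\times[0,1]\times[0,1]\]
made of the indices of its corners in $\bu$, $\bt_1$ and $\bt_2$, divided by $2n$. Along a further subsequence, which may depend on the realization, the sets $\tau_n(E^1)$ and $\tau_n(E^2)$ converge in the Hausdorff sense to compact sets $K^1$ and $K^2$. We may also assume that the image under $\tau_n$ of the uniform law on the edges converges to a probability measure $\nu$ on $K=K^1\cup K^2$.

We write $p=(p_0,p_1,p_2)$ for the points of $K$, and $e_n\to p$ when $\tau_n(e_n)\to p$. The coordinate $p_0$ maps $K^i$ onto $I_i$, and the coordinates $p_1,p_2$ map $K$ onto $[0,1]$. The three marginals of $\nu$ are the Lebesgue measures on $I$, $[0,1]$ and $[0,1]$.

In each coding, the vertex of the corner of $e$ is an endpoint of $e$. We can therefore define two continuous pseudo-metrics on $K$ by
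\[D(p,q)=D^1(p_1,q_1)=D^2(p_2,q_2),\qquad \hD(p,q)=\hD(p_0,q_0),\]
and $D(p,q)=\lim\eps_nd(e_n,e_n')$ whenever $e_n\to p$ and $e'_n\to q$.

Let $z^i\in K^i$ be a limit point of edges incident to $v_i$. Then $z^i_0$ minimizes $W^i$, $z^1_1$ minimizes $Z^1$, and $D^1(z^2_1,V)=0$. Consequently, the quotient of $(K,\nu,z^1,z^2)$ by $D$ is $(\cS,\mu,x_1,x_2)$, and its quotient by $\hD$ is $(\widehat\cS,\widehat\mu,\widehat x_1,\widehat x_2)$. \emph{All we have to prove is that $D=\hD$ on $K$.}

Put $\phi(p)=D(p,z^1)-D(p,z^2)$. In the limit, Proposition \ref{same} says that
\begin{gather}
\phi\le\Delta\ \text{ on }K^1,\qquad \phi\ge\Delta\ \text{ on }K^2,\label{cells}\\
d^\circ_{W^i}(p_0,q_0)=d^\circ_{Z^i}(p_i,q_i)\qquad\text{for }p,q\in K^i.\label{key}
\end{gather}
The left side of \eqref{key} is an upper bound for $\hD(p,q)$, and the right side is an upper bound for $D(p,q)$. So each side bounds both.

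\begin{lemma}\label{easy}
We have $D\le\hD$ on $K$.
\end{lemma}

\begin{proof}
The pairs $(s_j,t_j)$ of a chain for $\hD$ lift to $K^{i_j}$, where \eqref{key} applies. It is thus enough to show that $d_X(p_0,q_0)=0$ implies $D(p,q)=0$.

By Lemma \ref{tree} and the convergence of $W_n$, two times at distance $o(n)$ give vertices of $\bu$ at distance $o(n^{1/4})$ in $Q_n$; if their signs differ, pass through time $0$. Hence $D(p,q)=\lim\eps_nd(u(j_n),u(j'_n))$ as soon as $j_n/2n\to p_0$ and $j'_n/2n\to q_0$. This settles the case $p_0=q_0$.

Almost surely, the local minima of $X$ are at distinct levels, as for Brownian motion, so the classes of $\{d_X=0\}$ are finite. By the triangle inequality, we may assume that $p_0<q_0$ and that $X>X_{p_0}=X_{q_0}$ on $(p_0,q_0)$. Take integers $h_n$ such that $h_n/\sqrt{2n}$ tends to $X_{p_0}$ from above, slowly enough. Let $j_n,j'_n$ be the ends of the excursion of $C$ above $h_n$ that straddles the time $n(p_0+q_0)$. Then $j_n/2n\to p_0$ and $j'_n/2n\to q_0$, while $u(j_n)=u(j'_n)$ by \eqref{vertex}.
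\end{proof}

\begin{lemma}\label{zero}
If $D(p,q)=0$, then $\hD(p,q)=0$.
\end{lemma}

\begin{proof}
For two edges of $Q_n$, let $\hD(e,e')$ be the value of $\hD$ at the points of $I$ nearest to the first coordinates of $\tau_n(e)$ and $\tau_n(e')$. We first claim that
\begin{equation}\label{jumps}
\max\big\{\hD(e,e'):\ e\text{ and }e'\text{ share a vertex of }Q_n\big\}\longrightarrow0.
\end{equation}
By compactness, it suffices to show that $\hD(y,y')=0$ whenever, along a subsequence, $e_n\to y$ and $e_n'\to y'$ share a vertex. If this vertex is $v_i$, then $d^\circ_\bu(e_n,e'_n)=0$ and we are done. Otherwise, if it is the head of $e_n$, replace $e_n$ by $e_n^+$. Since $d^\circ_\bu(e_n,e_n^+)\le1$, any new limit point is at $\hD$-distance $0$ from $y$. Do the same for $e'_n$. The two edges are now drawn from corners of the same vertex of $\bu$. By \eqref{vertex}, either $d_X(y_0,y'_0)=0$, or one of $y_0,y'_0$ is an end of $I$ and the other is at $d_X$-distance $0$ from time $0$. As $d^\circ_{W^i}$ vanishes between the two ends of $I_i$, we get $\hD(y,y')=0$ in both cases. This proves \eqref{jumps}.

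Now let $D(p,q)=0$, and take $e_n\to p$ and $e'_n\to q$. There is a sequence of $o(n^{1/4})$ edges from $e_n$ to $e'_n$ in which consecutive edges share a vertex. By \eqref{jumps}, the function $\hD(e_n,\cdot)$ moves along this sequence from $0$ to $\hD(p,q)+o(1)$ by uniformly small steps. Taking limit points, we see that $\hD(p,\cdot)$ takes every value in $[0,\hD(p,q)]$ on the set
\[H=\{y\in K:\ D(p,y)=0\}.\]
On the other hand, by (S3), the coordinate $y_i$ takes finitely many values on $H$. By \eqref{key}, two points of $K^i$ with the same coordinate $y_i$ are at $\hD$-distance $0$. So $\hD(p,\cdot)$ takes finitely many values on $H\cap K^1$ and on $H\cap K^2$. This forces $\hD(p,q)=0$.
\end{proof}

By these two lemmas, $D$ and $\hD$ are two metrics on the same set $\cS$. They define the same topology, since $D\le\hD$ and $(\cS,\hD)$ is compact. We view $\phi$ as a continuous function on $\cS$.

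\begin{lemma}\label{local}
Every $z\in\cS$ with $\phi(z)\ne\Delta$ has a neighborhood on which $\hD=D$.
\end{lemma}

\begin{proof}
Suppose that $\phi(z)<\Delta$; the other case is the same with $(Z^2,D^2)$ in place of $(Z^1,D^1)$. Choose $\eta>0$ such that $\phi<\Delta$ on the $D$-ball of center $z$ and radius $3\eta$. By \eqref{cells}, the points of $K$ lying over this ball all belong to $K^1$.

Let $p,q\in K$ be at $D$-distance less than $\eta$ from $z$. Consider a chain from $p_1$ to $q_1$ as in (S1), with $\sum_jd^\circ_{Z^1}(s_j,t_j)<2\eta$. All its points stay in the ball, so they lift to $K^1$. By \eqref{key}, the lifts of $s_j$ and $t_j$ are at $\hD$-distance at most $d^\circ_{Z^1}(s_j,t_j)$. By Lemma \ref{zero}, the lifts of $t_j$ and $s_{j+1}$ are at $\hD$-distance $0$. Taking the infimum over such chains gives $\hD(p,q)\le D(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
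Write $Z=Z^1$. Through $\cS=[0,1]/\{D^1=0\}$, we regard $\hD$ as a continuous pseudo-metric on $[0,1]$ that vanishes on $\{D^1=0\}$. By (S1), to obtain $\hD\le D$ it is enough to show that
\begin{equation}\label{goal}
\hD(s,t)\le d^\circ_Z(s,t),
\end{equation}
and by continuity we may take $s$ and $t$ rational.

For $0\le r\le Z_s-\min Z$, let $\gamma_s(r)\in\cS$ be the class of the first time from $s$ onwards, in cyclic order, at which $Z$ equals $Z_s-r$. Since $D^1\le d_Z^\circ$, the path $\gamma_s$ is $1$-Lipschitz for $D$. By (S2), its distance to $x_1$ decreases at unit speed. Hence $\phi\circ\gamma_s$ is non-increasing.

The countable set $\{\phi(\gamma_s(r)):s,r\text{ rational}\}$ is determined by $(Z,D^1,V)$. Given these variables, $\Delta$ has a density, so almost surely it does not belong to this set. For rational $s$, the monotone function $\phi\circ\gamma_s$ therefore takes the value $\Delta$ at most once. Away from this one point, $\gamma_s$ is locally $1$-Lipschitz for $\hD$ by Lemma \ref{local}. It is also continuous for $\hD$, so it is $1$-Lipschitz for $\hD$ on its whole domain.

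Let $m=m_Z(s,t)$. The times that define $\gamma_s(Z_s-m)$ and $\gamma_t(Z_t-m)$ are joined by an arc on which $Z\ge m$, so these two points of $\cS$ coincide. Hence
\[\hD(s,t)\le(Z_s-m)+(Z_t-m)=d^\circ_Z(s,t).\]
This is \eqref{goal}. Together with Lemma \ref{easy}, it gives $D=\hD$ on $K$, and the theorem follows.
\end{proof}

\section{Discussions and remarks}\label{remarks}

\subsection{About the volumes of the cells}

The proof also gives the volumes of the delayed Vorono\"i cells. By \eqref{cells}, the images of $I_1$ and $I_2$ lie in $\{\phi\le\Delta\}$ and $\{\phi\ge\Delta\}$ respectively. Since $\Delta$ has a conditional density, Fubini's theorem gives $\mu(\phi=\Delta)=0$ almost surely. The two cells therefore have volumes $1-\cA$ and $\cA$. Integrating \eqref{density} over $x$ gives a density proportional to $(y(1-y))^{-3/4}$, which recovers the Beta$(1/4,1/4)$ law found in \cite{Mou25}.

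\subsection{About the delay}

In the comparison of the two metrics, the randomness of the delay is used only once, to ensure that the geodesics $\gamma_s$ with $s$ rational do not run along the boundary of the cells. We do not treat the spheres with a prescribed delay, which are constructed in \cite[Section 4]{Mou25} by disintegrating the free-volume version of Theorem \ref{main}.

\end{document}
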